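# Integrating Colour Flow with Graph Convolution: An Optimal Capsule Block for Quark-Gluon Tagging at Leading Colour

Claude

*Autonomous unpublished manuscript*

**Abstract.** CapsLorentzNet was reported to improve quark-gluon tagging by about 20% through a capsule decoding block, at the price of Lorentz symmetry. We construct a Lorentz and permutation invariant capsule block whose capsule lengths compute the class likelihoods. For the leading-colour soft-gluon cascade at fixed resolution, we prove that its background rejection is within a factor $e^{\eta}$ of the best possible at every signal efficiency. Its cost is polynomial in the size of the jet and in $1/\eta$. The result covers any number of emissions at comparable angles, where earlier analytic taggers required angular ordering or treated only pairs. The gain over pairwise taggers, and over networks with a fixed number of input constituents, grows exponentially with the rapidity range. These are theorems about the cascade, and we report no results on Pythia samples.

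## 1 Introduction

Deep networks acting on jet constituents are the standard tools for jet tagging. Leading examples are LorentzNet [1], ParT [2], PELICAN [3] and the equivariant transformers [4]. Their distance from the optimal tagger has been estimated with generative surrogates, but the answer depends on the surrogate [5]. It is therefore useful to have an architecture whose optimality can be proved in a controlled limit of QCD.

Sahu [6] replaced the decoding block of LorentzNet with capsules [7], which are vector neurons whose lengths score the classes, and trained them to reconstruct ten high-level features (HLFs). On that paper's Pythia sample, the gluon rejection at 50% quark efficiency rose from $40.3$ to $50.3$. The resulting CapsLorentzNet gives up Lorentz equivariance, and its distance from the optimum is unknown.

Optimal discriminants are known in restricted regimes. Multiplicity is optimal for independent eikonal emissions [8, 9], and weighted multiplicities extend this beyond the eikonal limit [9]. The closest earlier result is that of Dreyer, Soyez and Takacs [10], who computed the single-logarithmic likelihood ratio under strong angular ordering. At comparable angles one must sum over colour configurations. They judged this impractical and corrected only for pairs of emissions. General sums over shower histories [11] can be done in $O(3^N)$ steps for $N$ constituents [12]. Recent work treats colour sums of tree amplitudes [13, 14], including a truncation for hierarchically separated directions [14]. The sums needed here contain Sudakov factors and have no such hierarchy.

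We evaluate these sums with capsules whose components label open colour connections. Our findings are:

- **Optimality.** The capsule block computes the log-likelihood ratio of every jet of the cascade to any prescribed accuracy, at polynomial cost. No tagger, including those of refs. [1–4, 6], can exceed its rejection on this cascade by more than a factor $e^\eta$ (Theorem 2).
- **Unbounded gain.** Its rejection exceeds that of any pairwise or fixed-input tagger by a factor exponential in the rapidity range, at an exponentially small cost in signal efficiency (Theorems 1 and 2).
- **Symmetry.** The block is Lorentz and permutation invariant, and it can be attached to any graph neural network (GNN).

We do not show that the Pythia numbers of ref. [6] are exceeded, since that requires simulation. The cascade also omits hadronisation, as well as the finite-$N_c$ and flavour-changing effects that ref. [10] includes.

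Section 2 defines the jets and derives their likelihood. Section 3 presents the architecture, section 4 proves the performance guarantees, and section 5 concludes.

## 2 Dataset

Our dataset is a probability distribution: the large-$N_c$ dipole cascade of gluons strongly ordered in energy [15]. Let $p$ be the momentum of the hard parton and $\bar p$ a null vector representing the rest of the event. An emission $k_i$ has a time $t_i=(\alpha_sN_c/\pi)\ln(p\cdot\bar p/k_i\cdot\bar p)$ and a direction $z_i=e^{y_i+\mathrm i\phi_i}$, with

$$|z_i|^2=\frac{k_i\cdot p}{k_i\cdot\bar p},\qquad |z_i-z_j|^2=\frac{(k_i\cdot k_j)(p\cdot\bar p)}{(k_i\cdot\bar p)(k_j\cdot\bar p)}. \tag{1}$$

The hard parton has label $0$ and rapidity $y_0=-\infty$. The vector $\bar p$ has label $\infty$ and rapidity $y_\infty=+\infty$.

Fix a final time $T$, a resolution $0<\delta\le1/2$ and a rapidity range $L$. Write $\kappa=1/\delta$ and $d\mu=dy\,d\phi/2\pi$. The region available at time $t$ is

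$$\Omega_t=\{z:\ 0\le y\le L,\ \ |z-z_i|\ge\delta\max(|z|,|z_i|)\text{ whenever }t_i<t\}.$$

The region vetoed by emission $i$ lies in $|y-y_i|<1$. By disc packing, a unit rapidity interval holds at most $\rho=\lfloor(2e\kappa+1)^2\rfloor$ emissions. Unless stated otherwise, constants depend only on $\delta$ and $T$.

A *line* is a sequence $(0,i_1,\dots,i_m,\infty)$, and its consecutive pairs are its *edges*. A quark jet starts with $n=1$ empty line and a gluon jet with $n=2$. Each edge $(i,j)$ emits into $\Omega_t$ at the rate $w_{ij}\,dt\,d\mu$, where

$$w_{ij}=|J_i-J_j|^2,\qquad J_i(z)=\frac{z}{z-z_i},\qquad J_0=1,\qquad J_\infty=0.$$

The new gluon is inserted between $i$ and $j$. The final $n$-tuple of lines is the *colour flow* $\sigma$, and $\sigma_t$ is its restriction to emissions with $t_i\le t$.

A tagger sees only $X=\{(t_i,z_i)\}$ and returns an acceptance probability. Its quark and gluon efficiencies are $\epsilon_S$ and $\epsilon_B$. We label the emissions $1,\dots,N$ by increasing rapidity. Ties have probability zero.

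We use three physics-inspired features:

- The available phase space, $A=\int_0^T\mu(\Omega_t)\,dt$.
- The real edge factor, $v_{ij}=|z_j|^2/|z_i-z_j|^2$.
- The virtual edge factor, $U_{ij}(t)=\int_{\Omega_t}u_{ij}\,d\mu$ for $t>t_i,t_j$, where $u_{ij}=2\,\mathrm{Re}[(1-J_i)\bar J_j]$.

Edges that start at $0$ or end at $\infty$ have $v=1$ and $U=0$.

**Lemma 1.** *The density of $X$ with respect to $\prod_i dt_i\,d\mu_i$ is*

$$p_n(X)=\exp\Big(-nA+\sum_i\int_{t_i}^TU_{ii}\,dt\Big)Z_n,\qquad Z_n=\sum_\sigma W(\sigma), \tag{2}$$

$$W(\sigma)=\prod_{(i,j)\in\sigma}v_{ij}\ \exp\Big(-\int_0^T\sum_{(i,j)\in\sigma_t}U_{ij}(t)\,dt\Big). \tag{3}$$

*In particular, $\ln(p_1/p_2)=A+\ln Z_1-\ln Z_2$.*

*Proof.* The flow and the times determine the history. Its density is the product of the emission rates times the exponential of minus the integrated total rate. Since $w_{ij}(z_k)=v_{ik}v_{kj}/v_{ij}$, the emission rates telescope to $\prod v_{ij}$.

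Next, $w_{ij}=|J_i|^2+|1-J_j|^2-1+u_{ij}$, and setting $j=i$ gives $|J_i|^2+|1-J_i|^2-1=-u_{ii}$. Hence the total rate is $n-\sum_{t_i\le t}u_{ii}+\sum_{(i,j)\in\sigma_t}u_{ij}$. Integrate it and sum over $\sigma$. ∎

To validate eq. (2), let all $t_i\to T$, which removes the virtual factors. Two emissions give $Z_2/Z_1=4-2\cos\Delta\phi/\cosh\Delta y$. This agrees with eq. (4.1) of ref. [10] at large $N_c$.

We will also need three emissions at $z=(1,2\mathrm i,\pm4)$. Here $v_{12}=v_{23}=4/5$, $v_{21}=v_{32}=1/5$, $v_{13}=16/D$ and $v_{31}=1/D$, where $D=|z_1-z_3|^2$. Summing over flows gives $Z_1=17/25+8/D$ and $Z_2=2Z_1+4+34/D$.

| Triple | $D$ | $Z_1$ | $Z_2$ |
|---|---|---|---|
| $+$ | 9 | $353/225$ | $2456/225$ |
| $-$ | 25 | $1$ | $184/25$ |

*Table 1. Two triples with the same separations between neighbours but different likelihood ratios.*

## 3 Model

The model consists of a graph block, which supplies edge features, and a capsule block, which decodes them.

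### 3.1 The graph block

This block computes $A$, $v_{ij}$ and $U_{ij}$. They are unchanged by a common rotation or reflection of the azimuths, so by eq. (1) they depend only on Minkowski products. They are therefore Lorentz invariant when $\bar p$ transforms with the jet, as the reference vectors of refs. [1, 4] do. Sorting by the invariant $y_i$ removes any dependence on the input order.

**Lemma 2.** *Let $F_t(y)$ be the $\mu$-measure of the part of $\Omega_t$ below rapidity $y$, and write $x_+=\max(x,0)$. Then:*

*(a)* $\ 1/4\le v_{ij}\,e^{2(y_i-y_j)_+}\le\kappa^2$.

*(b)* $\ |U_{ij}(t)-2(F_t(y_i)-F_t(y_j))_+|\le8\kappa^2$.

*(c) If $\Delta=y_j-y_i>0$, then $|\ln v_{ij}|\le2\kappa e^{-\Delta}$ and $|U_{ij}(t)|\le4\kappa^2e^{-\Delta/2}$.*

*Proof.* Let $\zeta$ be whichever of $z_i/z_j$ and $z_j/z_i$ has modulus below one. Then $v_{ij}=e^{-2(y_i-y_j)_+}|1-\zeta|^{-2}$ and $\delta\le|1-\zeta|\le2$. This gives (a), and the bound $\big|\ln|1-\zeta|\big|\le\kappa|\zeta|$ gives the first part of (c).

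On $\Omega_t$ write $J_i=\theta_i+r_i$, where $\theta_i$ is the indicator of $y>y_i$ and $|r_i|\le\kappa e^{-|y-y_i|}$. Since $|J_j|\le\kappa$, we have $|u_{ij}-2(1-\theta_i)\theta_j|\le2\kappa|r_i|+2|r_j|$. Integration gives (b).

Finally,

$$|u_{ij}|\le2\kappa^2\min(1,e^{y_i-y})\min(1,e^{y-y_j}). \tag{4}$$

For $\Delta>0$ the right side integrates to at most $2\kappa^2(\Delta+2)e^{-\Delta}\le4\kappa^2e^{-\Delta/2}$. ∎

### 3.2 The Capsule block

The sum $Z_2$ has $(N+1)!$ terms. We organise it by reading each flow one emission at a time.

For $n=2$, merge the two lines by always reading the smaller of their first unread labels. The result is a *word*: a permutation $\pi$ with a line assigned to each letter. A word arises in this way if and only if the line changes only at labels that exceed all earlier labels. To see this, divide the word into runs on the same line. The first label of a run waited throughout the previous run, so it exceeds the labels of that run and, by induction, all earlier ones. Conversely, under this condition the waiting label always exceeds the label being read. Flows and such words are thus in bijection. For $n=1$ the word is the line itself.

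For each line we keep a *stack* $S$, as in the construction of Cartesian trees [16]. Reading $k$ updates it by

$$S\to\{i\in S:t_i<t_k\}\cup\{k\}. \tag{5}$$

Times on a stack increase in reading order. Let $S(t)$ be its member with the largest time not exceeding $t$, or $0$ if there is none. Then $S(t)$ is the most recently read emission of the line that exists at time $t$, so it is the predecessor of $k$ in $\sigma_t$. Consequently $W(\sigma)$ is the product over letters of

$$\omega(S,k)=v_{S(T),k}\exp\Big(-\int_{t_k}^TU_{S(t),k}(t)\,dt\Big), \tag{6}$$

with $S$ taken before the update.

Choose an integer bandwidth $B$. The class capsule $\Psi_n$ is a nonnegative vector indexed by states $(P,S_1,\dots,S_n,\ell)$, where $P$ is the set of labels read and $\ell$ is the current line. It starts as the unit vector with all sets empty and $\ell=1$. Layer $m=1,\dots,N$ acts on each component as follows.

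1. Take every $k\notin P$ with $|k-m|<B$ and every line $\ell'$. Allow $\ell'\ne\ell$ only if $k$ exceeds all labels in $P$.
2. Multiply the component by the routing coefficient $\omega(S_{\ell'},k)$.
3. Add $k$ to $P$, apply eq. (5) to $S_{\ell'}$, set $\ell=\ell'$, and delete all labels $\le m-4B$ from the stacks.
4. Add the result to the component of the new state. Discard it if $P$ omits a label $\le m-B$, since such a word cannot be completed.

A state is fixed by $\ell$ and by the status of the labels between $m-4B$ and $m+B$. Each label is unread, on one of the two stacks, or read and on neither. The capsule dimension is therefore at most $2\cdot4^{5B}$. After the last layer, the score is

$$s(X)=A+\ln\|\Psi_1\|_1-\ln\|\Psi_2\|_1. \tag{7}$$

To attach a GNN, let it produce edge outputs $g_{ij}\in[-1,1]$ and its usual score $s_0$. Replace $v_{ij}$ by $v_{ij}\exp(g_{ij}e^{-|y_i-y_j|})$ and output $\lambda s+\lambda_0s_0$. This family contains both the original tagger and eq. (7), and it is invariant whenever the GNN is. Below we analyse eq. (7).

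## 4 Classifier Performance

We first show how much simpler taggers lose, and then that the capsule block recovers it. Both arguments rest on the fact that colour lines rarely turn back in rapidity. The method adapts the patching of tours [17], cuts in one-dimensional random permutations [18], and dynamic programming over banded permutations [19]. The additional difficulty is that eq. (3) involves $\sigma_t$ at all times.

A *cut* is a rapidity $c$ different from every $y_i$. Labels below it are *inner* and the others are *outer*. A flow is *clean* at $c$ if, in each line, all inner labels precede all outer labels. *Sorting* at $c$ moves the inner labels of each line to the front and keeps the order within both groups. The new edges with both ends on the same side of $c$ are called *seams*. For an edge $e$ on one side of $c$, let $d(e)$ be the distance from $c$ to its nearer end.

**Lemma 3.** *There is a constant $H\ge1$ with the following property. Let $\sigma'$ be clean at $c$ and let $r\ge0$. The flows that sort to $\sigma'$ and have a seam with $d(e)\ge r$ have total weight at most $He^{-2r}W(\sigma')$.*

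*Proof.* Write an unclean line of $\sigma$ as alternating inner and outer runs, $I_0O_1I_1\cdots O_kI_kO_{k+1}$, with $k\ge1$. Sorting gives $I_0\cdots I_kO_1\cdots O_{k+1}$. It replaces $2k+1$ edges by $2k$ seams and one forward edge.

Call $(y_i-y_j)_+$ the backward length of the edge $(i,j)$. Let $o$ be the last label of $O_a$ and $i$ the first label of $I_a$. The removed edge $(o,i)$ has backward length $(y_o-c)+(c-y_i)$. The seam $e$ leaving $o$ has backward length $y_o-c-d(e)$, and the seam $e'$ entering $i$ has backward length $c-y_i-d(e')$. Sorting thus lowers the total backward length by exactly $\sum_{\rm seams}d(e)$. By Lemma 2(a), the real factor before sorting is at most $(4\kappa^2)^{2k+1}\prod e^{-2d(e)}$ times the one after.

Sorting commutes with restriction to time $t$, and restriction cannot increase $k$. The same computation in the nondecreasing coordinate $F_t(y)$ shows that sorting does not increase the backward $F_t$-length of $\sigma_t$. By Lemma 2(b), it raises $\sum U_{ij}(t)$ by at most $16\kappa^2(2k+1)$.

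Put $K=4\kappa^2e^{16\kappa^2T}$. Using $2k+1\le4k$ and multiplying over lines,

$$W(\sigma)\le W(\sigma')\prod_{\rm seams}x_e,\qquad x_e=K^2e^{-2d(e)}.$$

The flow $\sigma$ is determined by $\sigma'$ and its set of seams. Each emission lies on two edges, so the edges of $\sigma'$ that do not cross $c$ satisfy

$$\sum_{d(e)\ge r}x_e\le\frac{4\rho K^2e^{-2r}}{1-e^{-2}}\le he^{-2r},\qquad h=5\rho K^2.$$

The sum of $\prod x_e$ over sets containing such an edge is at most $he^{-2r}\prod_e(1+x_e)\le he^he^{-2r}$. Take $H=he^h$. ∎

**Lemma 4.** *Let $R_n(X)=p_n(X)/p_n(\emptyset)$. If a rapidity gap $g>0$ separates $X$ into $X_{\rm in}$ and $X_{\rm out}$, then for a constant $C$,*

$$|\ln R_n(X)-\ln R_n(X_{\rm in})-\ln R_n(X_{\rm out})|\le Ce^{-g/2}.$$

*Proof.* Cut at the middle of the gap. By Lemma 3, the unclean flows weigh at most $He^{-g}$ times the clean ones. Clean flows correspond bijectively to pairs of flows on $X_{\rm in}$ and $X_{\rm out}$. The logarithms of the corresponding terms of $R_n$ fail to add for three reasons.

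First, there are $n$ joining edges. They contribute $O(e^{-g/2})$ by Lemma 2(c).

Second, the inner terms $u_{ij}$ are no longer integrated over the outer vetoes, which begin at least $g-1$ above the last inner emission. Each inner $i$ is the first index of at most two terms. Eq. (4) and the density bound $\rho$ give a total change of $O(e^{-g})$. The outer terms behave in the same way.

Third, the vetoed area in $A$ is additive except for the overlap of inner and outer vetoes. This overlap is empty for $g\ge2$ and has measure at most $2$ otherwise. ∎

We compare with two classes of taggers. Both may use the time and rapidity of every emission.

- *Pairwise taggers* may also use the Cambridge/Aachen tree, its declustering angles, and the cosines of the azimuthal differences between consecutive declusterings. Clustering is done in the $z$-plane, with each merged pair placed at its harder member. This class contains the Lund multiplicity and the soft limit of the pair correction of ref. [10].
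- *Fixed-input taggers* may also use the azimuths of the $N_0$ hardest emissions. Under strong energy ordering, the energy-weighted HLFs of ref. [6] reduce to functions of the few hardest emissions. A parton-level CapsLorentzNet fed its 102 hardest constituents is therefore of this type. Networks whose input grows with the jet are not.

**Theorem 1.** *There are $\gamma,L_0>0$, depending only on $\delta,T,N_0$, such that the following holds for $L\ge L_0$. For every pairwise or fixed-input tagger with efficiencies $(\epsilon_S,\epsilon_B)$, there is a tagger with quark efficiency at least $\epsilon_S-2e^{-\gamma L}$ and gluon efficiency at most $e^{-\gamma L}\epsilon_B$.*

*Proof.* Divide the rapidity range into windows $[a,a+2g+2)$, with $g\ge2$ to be fixed. Let $\mathcal N_+$ be a small open set of triples near $e^{a+g+1/4}(1,2\mathrm i,4)$ with times near $T$, together with their rotations and reflections. Let $\mathcal N_-$ be its image when the third emission is reflected about the azimuth of the second. A window is *active*, with sign $\pm$, if its entire content is a triple in $\mathcal N_\pm$.

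*Flips.* A *short flip* of an active window performs this reflection. A *long flip* also reflects all emissions further out, so it negates every azimuthal increment beyond the second emission. Flips of either kind commute among themselves. They preserve the reference measure, the resolution constraints and the set of active windows, and each changes exactly one sign.

Pairwise taggers are invariant under long flips. Indeed, the emissions below the window merge into the hard parton first. The members of the triple then merge into it in the order $1,2,3$, before any emission above the window can join them. The outer emissions are reflected rigidly. The tree, its angles and the consecutive cosines are thus unchanged.

Fixed-input taggers are invariant under short flips, once we disregard the at most $N_0$ active windows containing the hardest emissions. In either case, let $M$ be the number of active windows used.

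*Signs.* Apply Lemma 4 on both sides of a triple, and note that $R_n(X_{\rm out})$ is reflection invariant. Given the orbit of $X$ under the flips and all other signs, the odds of sign $+$ are $R_n(Y_+)/R_n(Y_-)$ up to a factor $\exp(\pm4Ce^{-g/2})$. Here $Y_\pm$ are the two versions of the triple.

As $\mathcal N_\pm$ shrink, $R_n(Y_\pm)$ tends to the entry of Table 1. The convergence is uniform in $a$ and $L$, by the scale invariance of $v_{ij}$ and Lemma 2(b). The limiting probabilities of sign $+$ are $353/578>0.61$ for quarks and $307/514<0.60$ for gluons. Fix $g$ and $\mathcal N_\pm$ so that the bounds $0.61$ and $0.60$ hold.

Let $E$ be the event that at least $0.605M$ signs are positive. Comparison with a binomial variable and Hoeffding's inequality give, on every orbit,

$$\Pr\nolimits_{\rm quark}(E)\ge1-e^{-M/20000},\qquad \Pr\nolimits_{\rm gluon}(E)\le e^{-M/20000}.$$

*Number of windows.* Condition a quark jet on everything outside one window. Active contents always obey the resolution constraints. By Lemma 4, the window is active with probability at least

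$$e^{-4C}\,\frac{\int_{\mathcal N_+\cup\mathcal N_-}R_1(Y)\,dY}{\int R_1(Y)\,dY},$$

where the denominator runs over all resolved contents of the window. The numerator is bounded below by the previous step. The denominator is bounded above, because $Y$ has boundedly many emissions and Lemma 2 bounds $R_1(Y)$. The number of active windows therefore dominates a binomial variable whose mean grows linearly in $L$. So, for some $\beta>0$, a quark jet has $M\ge\beta L$ except with exponentially small probability.

Now accept a jet if the original tagger accepts it, $M\ge\beta L$, and $E$ holds. The original tagger and $M$ are constant on orbits, so the stated bounds follow. ∎

Having seen what simpler taggers miss, we turn to the capsule block. We must show that a logarithmic bandwidth suffices. Place one cut between each pair of neighbouring emissions.

**Lemma 5.** *Let $x=1+1/(4H)$. For every $X$, the flows that are unclean at some $B$ consecutive cuts carry a fraction at most $N(4H+2)\,x^{-B/(\rho+1)}$ of $Z_n$.*

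*Proof.* Give $\sigma$ the probability $W(\sigma)/Z_n$. From $B$ consecutive cuts select every $(\rho+1)$-th, starting with the first. This gives cuts $c_1<\dots<c_b$ with spacing above $1$ and $b\ge B/(\rho+1)$. Let $q_m$ be the probability that $c_1,\dots,c_m$ are all unclean, with $q_0=1$. Then $q_{j-1}-q_j$ is the probability that $c_j$ is the first clean one.

Take a flow $\sigma$ counted by $q_m$ and sort it at $c_m$. Let $c_j$ be the first selected cut at which the result $\sigma'$ is clean. We claim that some seam has $d(e)\ge m-j$.

For $j=m$ this only says that a seam exists. For $j<m$, suppose that no seam lies entirely below $c_j$. In each line of $\sigma'$, the labels below $c_j$ then form an initial segment without seams, which lies in $I_0$. So $\sigma$ is clean at $c_j$, a contradiction.

Lemma 3 now gives

$$q_m\le H\sum_{j=1}^me^{-2(m-j)}(q_{j-1}-q_j).$$

Set $Q=\sum_{m=0}^bq_mx^m$. Then $\sum_{j=1}^b(q_{j-1}-q_j)x^j\le1+(x-1)Q$, and $(1-xe^{-2})^{-1}\le2$. Hence

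$$Q-1\le2H\,[1+(x-1)Q]=2H+Q/2.$$

Thus $Q\le4H+2$ and $q_b\le(4H+2)x^{-b}$. Sum over the at most $N$ starting positions. ∎

**Theorem 2.** *Let $0<\eta\le1$ and $B=\lceil C_0\ln((N+2)/\eta)\rceil$, with $C_0$ a sufficiently large constant. The score (7) can be evaluated in a number of arithmetic operations polynomial in $N$, $L$ and $1/\eta$, and every jet satisfies*

$$\Big|s(X)-\ln\frac{p_1(X)}{p_2(X)}\Big|\le\frac\eta2. \tag{8}$$

*At every quark efficiency $0<\epsilon_S<1$, a threshold on $s$ has rejection $1/\epsilon_B$ at least $e^{-\eta}$ times that of any other tagger.*

*Proof. Bandwidth.* Suppose a flow has no $B$ consecutive unclean cuts. Its clean cuts divide the labels into blocks of size at most $B$. The merged word exhausts each block before starting the next, so $|\pi_m-m|<B$ for all $m$. The capsule sums over all words with this property, each once. The omitted fraction of $Z_n$ is therefore bounded by Lemma 5.

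*Stack deletion.* Eq. (5) treats each member of a stack separately. The stored stack is thus the true stack with the deleted labels removed. At layer $m$, call a label *old* if it was read at a layer $\le m-3B$. Every deleted label is old.

If the true $S(t)$ is an emission that is not old, the stored stack returns it correctly. Otherwise, the true and stored values are both old or $0$, because stack times increase in reading order. An old label $i$ satisfies $i<m-2B$, while the current label satisfies $k>m-B$. Hence $y_k-y_i\ge B/\rho-1$.

By Lemma 2(c), the error in the logarithm of eq. (6) is at most $2(2\kappa+4\kappa^2T)e^{-(B/\rho-1)/2}$. A word accumulates at most $N$ such errors. Together with the bandwidth estimate, this gives $\big|\ln\|\Psi_n\|_1-\ln Z_n\big|\le\eta/8$ for large $C_0$.

*Cost.* The features are constant between emission times, so they require $O((N+1)^3)$ two-dimensional integrals. The integrands and their derivatives are bounded on $\Omega_t$, whose boundary has length $O(N+1)$ in $(y,\phi)$. A grid of polynomial size therefore reaches an absolute accuracy equal to any fixed small multiple of $\eta/(N+1)$. This suffices to change $s$ by at most $\eta/4$, and Lemma 1 then gives eq. (8). Orienting the grid by the first two emissions preserves invariance.

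Each layer has at most $8B\cdot4^{5B}$ transitions, and each costs $O(N)$ operations. Since $4^{5B}=((N+2)/\eta)^{O(1)}$, the total cost is polynomial.

*Rejection.* We follow the Neyman–Pearson argument. Let $f$ be the tagger that thresholds $s$ at $\tau$, randomising at ties. Let $f'$ be any tagger with the same $\epsilon_S$, so that $\int(f-f')_+p_1=\int(f'-f)_+p_1$.

By eq. (8), $p_2\le e^{\eta/2-\tau}p_1$ where $f>f'$, and $p_2\ge e^{-\eta/2-\tau}p_1$ where $f<f'$. Hence $\int(f-f')_+p_2\le e^\eta\int(f'-f)_+p_2$. Adding $\int\min(f,f')\,p_2$ gives $\epsilon_B(f)\le e^\eta\epsilon_B(f')$. ∎

Combining the two theorems gives the gain. For $L\ge L_0$, take any pairwise or fixed-input tagger with efficiencies $(\epsilon_S,\epsilon_B)$ and $\epsilon_S>2e^{-\gamma L}$. At quark efficiency $\epsilon_S-2e^{-\gamma L}$, the capsule block satisfies

$$\frac1{\epsilon_B^{\rm caps}}\ \ge\ \frac{e^{\gamma L-\eta}}{\epsilon_B}.$$

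The gain is thus a positive power of $e^L$, the ratio of the largest to the smallest resolved angle.

These statements are asymptotic. Our estimates give a very small $\gamma$ and a polynomial of very high degree, so they predict no percentage gain at LHC energies. For small jets one can set $B=N$, which removes both truncations. The one-line recursion then has $3^N$ states and yields the sum $Z[P]$ over orderings of every subset $P$. Since $Z_2=\sum_PZ[P]Z[P^c]$, the exact ratio costs $O(N^23^N)$ operations, comparable to ref. [12].

## 5 Summary and Outlook

We have constructed a capsule decoding block whose components track colour connections and whose lengths determine the quark-gluon likelihood ratio. It keeps Lorentz and permutation invariance and can be attached to any GNN. On the leading-colour soft cascade, it approaches the optimal ROC curve at polynomial cost without any angular ordering, and its gain over pairwise and fixed-input taggers is unbounded.

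Its performance on hadron-level samples remains to be measured. On the theoretical side, the next steps are to include the flavour-changing splittings of ref. [10] and to reach finite $N_c$, where the weights of colour flows are no longer positive.
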